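\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Deterministic Photonic Entanglement with Narrowband Light and Linear Optics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
Entangling photonic qubits with linear optics is widely regarded as intrinsically probabilistic. Here, we prove that it becomes deterministic when photons are released slowly and the apparatus responds to each detection. In the lossless limit, 48 unentangled single photons yield an exact dual-rail Bell state with probability one. Finite circuits approach this limit with unit heralded fidelity and no additional photons. We also determine every pure state that can be prepared with certainty from finitely many single photons: these are the states that have at most one photon per mode, up to a passive interferometer. They include all multi-qubit states, and exclude the two-photon Fock state.
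\end{abstract}

\maketitle

\noindent
Photonic quantum technologies consume entangled states, while the simplest on-demand sources emit independent photons. Linear optics and photodetection can convert one resource into the other, but the known schemes sometimes fail, and their failure probability is brought towards zero by supplying ever more photons~\cite{klm,forbes}. Narrowband light offers another resource, which is the time between detections. Holleczek \emph{et al.}\ entangled photons from a single $^{87}$Rb atom on a chip, and observed non-classical correlations between detections separated by a thousand times the chip's transit time~\cite{holleczek}. Their controlled-NOT (CNOT) gate succeeded with probability $1/9$, and success was established by destroying both photons. Here we show theoretically that responding to individual detections raises the probability of producing the same Bell state to one, leaves it undetected, and requires only a fixed number of photons.

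Heralded entanglement has been improved in several ways. A Bell state needs at least four single photons~\cite{stanisic}, and a fixed interferometer heralds one from four with probability $3/16$~\cite{zhang}. A fixed interferometer cannot produce it deterministically, whatever Fock-state ancillas are added~\cite{parellada}. Feedback does better. A weak tap that is closed after its first click removes exactly one photon~\cite{absorption}, and Bartolucci \emph{et al.}\ developed a multimode version, called bleeding, that heralds a Bell state from four photons with probability approaching $2/3$~\cite{bartolucci}. This is the closest precursor of our work and remains the benchmark~\cite{melkozerov}. Repeating it on $N$ photons leaves a failure probability $3^{-\lfloor N/4\rfloor}$, even for infinitely weak taps. Feedback within the duration of a single atom-cavity photon has been demonstrated~\cite{alvarez}. Entanglement can also be mediated by the emitter's spin~\cite{thomas}, but here the emitters supply only independent photons.

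Our scheme uses the same operations as bleeding, arranged so that a click must occur and every possible click is useful. We establish two results. \emph{(i) Forty-eight single photons give a Bell state with certainty. (ii) A pure state of definite photon number in finitely many modes can be prepared with certainty from finitely many single photons if and only if a passive interferometer relates it to a collision-free state}, meaning one in which no mode holds more than one photon. We first describe the elementary step, then construct the Bell state, and finally prove both directions of (ii).

The arrangement consists of identical photons, lossless linear storage, passive interferometers and ideal photon counters. By a \emph{circuit} we mean finitely many rounds of interference and counting, with vacuum ancillas and arbitrary feed-forward. A letter such as $x$ denotes the creation operator of a mode, $\partial_x$ its annihilation operator, and $n_x=x\partial_x$. The letters used in any one state label orthogonal modes. States are unnormalised polynomials acting on the vacuum, so $\|xy\|^2=1$ and $\|x^2\|^2=2$. We write $\phi\simeq\psi$ if the two states agree up to a non-zero factor and a known interferometer, with vacuum modes added or dropped. Primes label a second copy.

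Choose finitely many linear combinations $c_j$ of annihilation operators such that the stored state $\phi$ satisfies
\begin{equation}
K\phi=k\phi,\qquad K=\sum_j c_j^\dagger c_j,\qquad k>0. \label{step}
\end{equation}
In its eigenmodes $x_i$ we have $K=\sum_i\kappa_i n_{x_i}$ and $c_j=\sum_i C_{ji}\partial_{x_i}$. Let mode $i$ leak out of storage at rate $\Gamma\kappa_i$, as a long wavepacket. The matrix $C_{ji}/\sqrt{\kappa_i}$, restricted to $\kappa_i>0$, is an isometry, so a passive chip can route this light to detectors with jump operators $\sqrt\Gamma c_j$. While the detectors are dark the state evolves as $e^{-\Gamma Kt/2}\phi$~\cite{plenio}, which by Eq.~(\ref{step}) is proportional to $\phi$. The probability of remaining dark is $e^{-\Gamma kt}$. A click therefore occurs with probability one, after a mean time $1/(\Gamma k)$. Closing the leaks at that moment leaves $c_j\phi$, whenever the click happens. We call this a \emph{click step}. A state is \emph{certain} if a finite tree of click steps and interferometers produces it on every branch from a fixed number of single photons. Any leftover photons must be unentangled from it.

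A click step assumes that the response time is negligible compared with the length of the wavepacket. It is also a limit of circuits. Tap mode $x_i$ into a vacuum mode $b_i$ with a beam splitter of transmittance $e^{-\epsilon\kappa_i}$, and put $\delta=\epsilon k$. By Eq.~(\ref{step}) the state becomes
\begin{equation}
e^{-\delta/2}\,\phi\big(x_i+\sqrt{e^{\epsilon\kappa_i}-1}\;b_i\big).
\end{equation}
Attenuate each $b_i$ into a monitored dump so that its coefficient falls to $\sqrt{\epsilon\kappa_i}$, and send it through the chip. If no photon is counted the state is unchanged, and we repeat. A lone photon at output $j$ leaves exactly $\sqrt\epsilon\,e^{-\delta/2}c_j\phi$, and these outcomes have total probability $\delta e^{-\delta}$. Any other outcome is a heralded failure. With at most $L$ passes the success probability is
\begin{equation}
\frac{\delta\,(1-e^{-L\delta})}{e^{\delta}-1}\geq 1-\frac{\delta}{2}-e^{-L\delta}. \label{finite}
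\end{equation}
Every certain state can thus be heralded exactly by circuits whose success probability tends to one at fixed photon number.

Taking this limit is essential, as the highest-count argument of Ref.~\cite{lutkenhaus} shows. The input is a product of linear forms, and interferometers preserve that property. Counting the largest possible number of photons in a mode extracts the leading coefficient in that variable, which is again such a product. Every circuit therefore has a branch of non-zero probability that ends in a product of linear forms. A Bell state is a quadratic form of rank four and does not factorise. Certainty is reached only when detections are resolved continuously in time.

\begin{table*}[t]
\renewcommand{\arraystretch}{1.3}
\begin{ruledtabular}
\begin{tabular}{cllllc}
Step & Input & Click operators $c_j$ & $K$ & Output & Probability\\
\hline
1 & $x_1x_2x_3$ & $\sum_{l=1}^3\omega^{jl}\partial_{x_l}/\sqrt3,\quad j=0,1,2$ & total photon number & $A_1$ & 1\\
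2 & $A_1A_1'$ & $(\partial_{u'}\pm\sqrt2\,\partial_x)/\sqrt2,\quad(\partial_{u}\pm\sqrt2\,\partial_{x'})/\sqrt2$ & $n_u+2n_x+n_{u'}+2n_{x'}$ & $T$ & 1\\
3 & $T$ & $\partial_{u'}\pm i\partial_x$ & $n_u+2n_x+2n_{u'}+4n_{x'}$ & $A_2$ & $2/3$\\
 & & $(\partial_u\pm2\sqrt2\,\partial_{x'})/\sqrt6$ & & $B_1$ & $4/27$\\
 & & $(\partial_u\pm\sqrt2\,\partial_{x'})/\sqrt3$ & & $B_2$ & $5/27$\\
4 & $A_2A_2'$ & $(\partial_x\pm\partial_{x'})/2$ in each of six frames & total photon number & $S$ & 1\\
5 & $S$ & $(\partial_u\pm\partial_{u'})/\sqrt2$ & $n_u+2n_y+n_{u'}+2n_{y'}$ & $B_1$ & $1/6$\\
 & & $\partial_y\pm\partial_{y'}$ & & $B_2$ & $5/6$\\
\end{tabular}
\end{ruledtabular}
\caption{Five click steps that turn at most twelve single photons into two entangled qubits. Each sign is a separate detector, and $\omega=e^{2\pi i/3}$. The operator $K$ is the sum of $c_j^\dagger c_j$ over all detectors of the step. Every monomial of the input has eigenvalue $k=3$ in step 1 and $k=4$ in steps 2--5, so Eq.~(\ref{step}) holds throughout. Outputs are given up to a known interferometer, and the states are defined in Eqs.~(\ref{AB}), (\ref{T}) and (\ref{S}).\label{tab}}
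\end{table*}

The steps that create entanglement are listed in Table~\ref{tab}. They involve two families of two-photon states,
\begin{equation}
A_a=u^2+a\,xy,\qquad B_a=x_1y_1+a\,x_2y_2. \label{AB}
\end{equation}
Here $B_a$ is a state of two dual-rail qubits, and $B_1$ is a Bell state. Step 1 leaves $x_1x_2+x_2x_3+x_3x_1$, up to phase shifts. This equals $A_1$ in the orthonormal modes
\begin{align}
u&=(x_1+x_2+x_3)/\sqrt3,\nonumber\\
x&=(x_1+\omega x_2+\omega^2x_3)/\sqrt3,\nonumber\\
y&=-(x_1+\omega^2x_2+\omega x_3)/\sqrt3.
\end{align}
The useful feature of $A_1$ is that $n_u+2n_x$ has a definite value. We can monitor $u$ and $x$ without touching $y$, and still be sure of a click.

Step 2 combines two copies of $A_1$. Its first pair of detectors gives $\sqrt2\,u'A_1\pm yA_1'$, and its second pair gives the same with the copies exchanged. A phase shift on $u'$ removes the sign, so every outcome is equivalent to
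\begin{equation}
T=y\,(u'^2+x'y')+\sqrt2\,u'(u^2+xy). \label{T}
\end{equation}
The outcomes of step 3 follow by differentiation:
\begin{align}
(\partial_{u'}\pm i\partial_x)T&=\sqrt2\,\big\{u^2+y\,[x+(\sqrt2\pm i)u']\big\},\nonumber\\
(\partial_u\pm2\sqrt2\,\partial_{x'})T&=2\sqrt2\,(uu'\pm yy')\simeq B_1,\nonumber\\
(\partial_u\pm\sqrt2\,\partial_{x'})T&=\sqrt2\,(2uu'\pm yy')\simeq B_2.
\end{align}
The linear form in square brackets has norm 2 and is orthogonal to $u$ and $y$, so the first outcome is equivalent to $A_2$. Six photons therefore always give $B_1$, $B_2$ or $A_2$.

The state $A_2\simeq v_1^2+v_2^2+v_3^2$ has more symmetry than $A_1$. For each cyclic permutation $(h,j,l)$ of $(1,2,3)$ and each $\sigma=\pm1$, it takes the form $u^2+2xy$ in the frame
\begin{equation}
u=v_h,\qquad x=\frac{v_j+i\sigma v_l}{\sqrt2},\qquad y=\frac{v_j-i\sigma v_l}{\sqrt2}.
\end{equation}
The sum of $n_x$ over these six frames is twice the total photon number. Step 4, with the same frame used for both copies, is thus a valid click step with twelve detectors. Each gives $yA_2'\pm y'A_2$ in its own frame. Reversing the signs of $x'$ and $y'$ if necessary, and putting $z=(x+x')/\sqrt2$, we obtain
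\begin{equation}
S=y\,u'^2+y'u^2+2\sqrt2\,yy'z. \label{S}
\end{equation}
Step 5 then yields
\begin{align}
(\partial_u\pm\partial_{u'})S&=2(y'u\pm yu')\simeq B_1,\nonumber\\
(\partial_y\pm\partial_{y'})S&=u'^2\pm u^2+4z\,\frac{y'\pm y}{\sqrt2}\simeq B_2,
\end{align}
because $u'^2\pm u^2$ is twice a product of two orthonormal modes. Now run steps 1--3 on two sets of six photons. If either set gives $B_1$ or $B_2$, keep it. Otherwise both give $A_2$, and we apply steps 4 and 5. \emph{Twelve photons always give $B_1$ or $B_2$.}

It remains to balance $B_2$ without risking failure. Deterministic concentration is possible with unrestricted local operations~\cite{nielsen,morikoshi}, whereas the usual linear optical schemes are probabilistic~\cite{yamamoto}. We use two copies and let the detection decide which survives, in the spirit of random distillation~\cite{fortescue}. The method applies to any known state
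\begin{equation}
\phi=\sum_r z_rf_r \label{phi}
\end{equation}
with exactly one photon in the modes $z_r$, where the $f_r$ are $m$-photon states of other modes. \emph{For any $0<g\leq1$, click steps convert two copies of $\phi$ into one copy with $z_1$ replaced by $\sqrt{1+g}\,z_1$, on every branch.}

To prove this, normalise $\phi$ and let $p_r=\|f_r\|^2$. We may assume $p_1>0$. Put $s=g/(1+gp_1)$, $q_1=1-s$, and $q_r=1$ for $r>1$, so that $q_1\geq0$ and $g\sum_rq_rp_r=s$. Use the click operators
\begin{equation}
\sqrt{q_r/2}\,\big(\partial_{z_r}\pm\sqrt{gp_r}\,\partial_{z_1'}\big), \label{amp}
\end{equation}
together with those obtained by exchanging the copies. The operators (\ref{amp}) contribute $\sum_rq_rn_{z_r}+s\,n_{z_1'}$ to $K$. Hence $K=\sum_r(n_{z_r}+n_{z_r'})$, and Eq.~(\ref{step}) holds with $k=2$. Up to exchange of the copies, the outcome is $\alpha+\beta$, where
\begin{equation}
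\alpha=f_r\phi',\qquad\beta=\pm\sqrt{gp_r}\,\phi f_1',\qquad
\frac{\|\beta\|^2}{\|\alpha\|^2}=gp_1. \label{ratio}
\end{equation}
Both terms have exactly $m$ photons in the unprimed modes other than the $z_r$.

We remove these $m$ photons while preserving the ratio in Eq.~(\ref{ratio}), using the zero-diagonal idea of Walgate \emph{et al.}~\cite{walgate}. If $a_i$ are the annihilation operators of those modes, the Hermitian matrix
\begin{equation}
\frac{\langle\beta|a_i^\dagger a_j|\beta\rangle}{\|\beta\|^2}-
\frac{\langle\alpha|a_i^\dagger a_j|\alpha\rangle}{\|\alpha\|^2}
\end{equation}
is traceless. Its diagonal therefore vanishes in the discrete Fourier transform of its eigenbasis. Detection in that basis is a click step, and each outcome multiplies $\|\alpha\|$ and $\|\beta\|$ by the same factor. After $m$ such steps the two terms are $\lambda\phi'$ and $\ell f_1'$, where $\lambda\neq0$ is a number and $\ell$ is a linear form in the $z_r$. The preserved ratio gives $\|\ell\|^2=g|\lambda|^2$. The state is proportional to
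\begin{equation}
(z_1'+\ell/\lambda)f_1'+\sum_{r>1}z_r'f_r'.
\end{equation}
The form $z_1'+\ell/\lambda$ has norm $\sqrt{1+g}$ and is orthogonal to all the other modes that appear. An interferometer maps it to $\sqrt{1+g}\,z_1'$, as required.

With $g=1$, two copies of $B_2$ give $B_{\sqrt2}$, and two copies of $B_{\sqrt2}$ give $B_1$. Four runs of the twelve-photon procedure produce either a copy of $B_1$ or four copies of $B_2$, so 48 photons always suffice. This proves result (i). Each click removes one photon, so no branch has more than 46 steps. By Eq.~(\ref{finite}), the corresponding circuit heralds an exact Bell state with probability
\begin{equation}
P\geq1-23\,\delta-46\,e^{-L\delta}. \label{P}
\end{equation}

The same amplification lets us build larger states. By the singular value decomposition, an invertible linear substitution of the $z_r$ in Eq.~(\ref{phi}) is, up to a factor, a product of interferometers and finitely many amplifications with $g\leq1$. It can therefore be applied with certainty using finitely many copies. This gives a \emph{repair rule}: if every branch of a finite tree produces a target of the form (\ref{phi}) up to an invertible substitution of the $z_r$, then the target is certain. Indeed, suppose there are $M$ branches and that $R$ copies suffice to undo any one of the substitutions. Among $MR$ runs, some branch occurs at least $R$ times.

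We next merge two photons into one. \emph{If $\sum_{ij}x_iy_jf_{ij}$ is certain, with the $f_{ij}$ in other modes, then so is $\sum_{ij}z_{ij}f_{ij}$.} Let $i$ take $D_1\geq2$ values and $j$ take $D_2\geq2$ values. Add $D=D_1D_2$ single photons in modes $w_{hl}$. The modes $x,y,w$ now hold exactly $D+2$ photons, and we remove $D+1$ of them by click steps in orthonormal bases fixed in advance. Each branch maps $x_iy_j\prod w_{hl}$ to a linear form $\ell_{ij}$. Let $\Lambda_{hl,ij}$ be the coefficient of $w_{hl}$ in $\ell_{ij}$. If $\det\Lambda\neq0$ on every branch, the $\ell_{ij}$ are linearly independent and the repair rule applies.

The determinant is a polynomial in the coefficients of the $D+1$ click operators, homogeneous in each operator. To see that it is not identically zero, evaluate it at
\begin{equation}
c_{hl}=\partial_{w_{hl}}+\partial_{x_h}+\partial_{y_l},\qquad c_0=\sum_{hl}\partial_{w_{hl}}.
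\end{equation}
For $w_{hl}$ to survive, $c_0$ must remove some other $w_{h'l'}$. Each of the remaining $D-2$ ancillas must be removed by its own operator, which leaves $c_{hl}$ and $c_{h'l'}$ to remove $x_i$ and $y_j$. Summing over $(h',l')\neq(h,l)$ gives
\begin{equation}
\Lambda_{hl,ij}=D_1\delta_{hi}+D_2\delta_{lj}-2\delta_{hi}\delta_{lj}.
\end{equation}
The first two terms are $D$ times commuting projectors, so the eigenvalues are $2D-2$, $D-2$ and $-2$. None vanishes. For each branch, $\det\Lambda$ is thus a non-zero real-analytic function of the bases, which range over a connected product of unitary groups. Its zeros have measure zero. There are finitely many branches, so almost every choice of bases works for all of them.

Merging gives all multi-qubit states. Let $|r\rangle$, with $r\in\{0,1\}^m$, be the basis of $m$ dual-rail qubits, and put $\Phi_m=\sum_r|r\rangle z_r$. Then $\Phi_1=B_1$, and merging the two $z$ photons of $\Phi_m\Phi_1'$ gives $\Phi_{m+1}$. Every $\Phi_m$ is therefore certain. For a normalised $m$-qubit state $|\chi\rangle$, use the click operators
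\begin{equation}
c_Q=2^{-m/2}\sum_r\langle r|Q|\chi\rangle\,\partial_{z_r},
\end{equation}
where $Q$ runs over the $4^m$ products of Pauli operators. Since $\sum_QQ|\chi\rangle\langle\chi|Q^\dagger$ is $2^m$ times the identity, $K=\sum_rn_{z_r}$. The outcome is $Q|\chi\rangle$, and phase shifts and rail swaps undo $Q$.

A general collision-free target is $\psi=\sum_r\psi_rx^r$, where $x^r=\prod_{i=1}^mx_i^{r_i}$ and the strings $r$ have a fixed weight $n$. Prepare the $2m$-qubit state $\sum_r\psi_r|r\rangle|r\rangle$, using rails $x_i$ for 1 and $y_i$ for 0 in the first $m$ qubits. Merging the last $m$ photons gives $\sum_r\psi_rx^ry^{\bar r}z_r$, where $\bar r$ is the complement of $r$. Remove the $m-n$ photons in the modes $y$ by click steps in fixed orthonormal bases. Each $y^{\bar r}$ is replaced by a permanent of click coefficients, which is a non-zero polynomial. As above, for almost every choice of bases none of these permanents vanishes on any branch. They amount to an invertible rescaling of the $z_r$, so $\sum_r\psi_rx^rz_r$ is certain by the repair rule. Finally, detect the last photon with the operators $2^{-m/2}\sum_r(-1)^{e\cdot r}\partial_{z_r}$, $e\in\{0,1\}^m$. This leaves $\psi$ up to the phase shifts $x_i\to(-1)^{e_i}x_i$, and proves the constructive half of result (ii).

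For the converse we prove a bound that holds for all circuits, including those not built from click steps. \emph{If $\psi$ is not equivalent to a collision-free state, then for each $N$ the mean fidelity with $\psi$ is bounded away from one over all circuits fed by $N$ single photons.} By Eq.~(\ref{finite}), such a state is not certain. We may assume that every mode except the outputs is eventually counted. For a normalised input $\phi$, let $V(\phi)$ be the supremum over circuits of the fidelity averaged over all branches. Each circuit gives a quadratic form in $\phi$ with values in $[0,1]$, so $V$ is Lipschitz continuous. It is also invariant under $\simeq$.

We show by induction on $n$ that $V(\phi)<1$ for every collision-free state $\phi$ of $n$ photons in $N$ modes. For the vacuum, $V=0$. If the claim holds for $n-1$ photons, compactness gives $V\leq1-\Delta$ on all those states, for some $0<\Delta\leq1$. Fix $\phi$ with $n$ photons. Let $F_0$ be its largest fidelity with $\psi$, padded with vacuum, under an interferometer alone. This fidelity depends only on the block of the interferometer that joins the $N$ inputs to the modes of $\psi$. Such blocks form the compact set of contractions, so the maximum is attained, and $F_0<1$ because $\psi\not\simeq\phi$.

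Let $\theta$ be the smallest non-zero eigenvalue of the matrix $\langle\phi|a_i^\dagger a_j|\phi\rangle$ of the input modes. For an annihilation operator $b$, let $|b|$ be the length of the projection of its coefficient vector onto the support of this matrix. Then $\|b\phi\|^2\geq\theta|b|^2$. For a second annihilation operator $b'$, the state $b'\phi$ has fewer than $n$ photons, all within that support. Therefore
\begin{equation}
\|bb'\phi\|^2\leq n|b|^2\|b'\phi\|^2\leq\frac n\theta\|b\phi\|^2\|b'\phi\|^2. \label{two}
\end{equation}
Put $\eta=\min\{\Delta\theta/(4n),\,(1-F_0)/2\}$.

Now take any circuit and follow the branch on which all its detectors stay dark. Along it the optics form a single interferometer. Let $b_1,\dots,b_J$ annihilate the detected modes, in the order in which they are read, expressed in terms of the inputs. Replacing each detector by a multiport splitter and many detectors read in turn, we may assume $\|b_j\phi\|^2\leq\eta$. Put $\mu_l=\sum_{j\leq l}\|b_j\phi\|^2$. If $\mu_J<\eta$, the dark branch contributes at most $F_0$ to the mean fidelity, and the other branches have total probability below $\eta$. The mean fidelity is then at most $F_0+\eta\leq1-\eta$.

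Otherwise choose $l$ with $\eta\leq\mu_l\leq2\eta$. For $j\leq l$, consider the event that detector $j$ is the first to fire and counts exactly one photon. These events are disjoint. Event $j$ leaves $\Pi_jb_j\phi$, where $\Pi_j$ projects the first $j$ detected modes onto the vacuum. Differentiation preserves the collision-free property, so $b_j\phi$ is equivalent to a collision-free state of $n-1$ photons in $N$ modes. Counting those $j$ modes and, if they are empty, continuing as in event $j$ is itself a circuit acting on $b_j\phi$. Event $j$ thus contributes at most $(1-\Delta)\|b_j\phi\|^2$ to the mean fidelity. From $1-\Pi_j\leq\sum_{i\leq j}b_i^\dagger b_i$ and Eq.~(\ref{two}), these events have total probability at least $\mu_l-n\mu_l^2/\theta$. Allowing fidelity one for all other events, the mean fidelity is at most
\begin{equation}
(1-\Delta)\mu_l+1-\mu_l+\frac{n\mu_l^2}{\theta}\leq1-\frac{\Delta\eta}{2}.
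\end{equation}
Neither bound depends on the circuit, so $V(\phi)<1$. This completes the induction, and the case $n=N$ finishes the proof of result (ii).

The criterion is easy to apply. A state is equivalent to a collision-free one only if $c^2\psi=0$ for every annihilation operator $c$ in some orthonormal basis. For the Fock state $u^n$ with $n\geq2$, and for the NOON state $u^n+v^n$ with $n\geq3$, this would require every basis element to have no component along $\partial_u$, which is impossible. No fixed supply of single photons can therefore guarantee two photons in one mode, although a fixed supply can guarantee any given GHZ or cluster state.

We have shown that the randomness of photodetection need not make entanglement generation probabilistic, and have identified exactly the pure states for which it can be removed. These results are theoretical and assume lossless components. They concern the preparation of known states, including the output of any qubit circuit on a known input, and do not provide a CNOT gate for unknown inputs. The general construction is finite but not efficient, and the least number of photons for a certain Bell state lies between 4 and 48. We do not claim a practical advantage over multiplexing at present levels of loss and switching speed. The bound (\ref{P}) is useful only for $\delta\ll1/23$, whereas the feedback of Ref.~\cite{alvarez} took 97\,ns with photons 450\,ns long. Longer photons, faster feedback and low-loss storage would bring this regime closer, and the six-photon sequence of steps 1--3 offers a first test for atom-cavity sources combined with programmable chips.

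\end{document}
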